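# Lexicographic Reachability-Safety Games as Limits of Discounted Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Katoen, Weininger and Winkler proved that turn-based stochastic games with lexicographically ordered reachability and safety objectives are determined, and that deterministic strategies remembering only the visited targets are optimal. We give a short, self-contained proof. We weight the $i$-th objective by $\varepsilon^i$, discount time by $\lambda$, and apply the pigeonhole principle twice, first as $\lambda\to1$ and then as $\varepsilon\to0$. Explicit values of the two parameters reduce the problem to one single-objective game and yield the known complexity bounds. A supplementary argument shows that the general decision problem is $\mathsf{PSPACE}$-complete.

## 1 Introduction

In a *simple stochastic game* (SG) [8], two opposing players take turns choosing actions in a finite state space, and each action leads to a random successor. Such games model systems that face both an adversary and chance. With one reachability or safety objective they are determined, and both players have optimal strategies that are memoryless and deterministic (MD).

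With several objectives, determinacy fails in general [7]. Chatterjee, Katoen, Weininger and Winkler [6] showed that it holds when the objectives are ranked lexicographically. Their proof treats one objective at a time and deletes the actions that are not optimal for it. The obstacle is that the remaining actions may let a player stall forever. They overcome it with a characterization of optimal strategies through a "final set", a reduction from safety to quantified reachability, and a recursion over sets of visited targets. The argument takes six lemmas and two algorithms. It also uses the determinacy of single-objective games and the polyhedral theory of multi-objective Markov decision processes (MDPs).

This paper gives a proof that needs none of these tools. For $n$ objectives we obtain the following.

- *Determinacy.* The games are determined ([6, Theorem 3]; our Theorem 2).
- *Strategy complexity.* Deterministic strategies with $2^n-1$ memory classes suffice, and this number is tight. MD strategies suffice if the targets are absorbing ([6, Theorems 1 and 4]; our Theorems 2 and 4).
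- *Algorithm.* Values and optimal strategies can be computed by reduction to single-objective games. We replace the procedures of [6] by one that calls a solver once (Theorem 3).
- *Computational complexity.* The decision problem is $\mathsf{PSPACE}$-hard and lies in $\mathsf{NEXPTIME}\cap\mathsf{coNEXPTIME}$. It lies in $\mathsf{NP}\cap\mathsf{coNP}$ if $n$ is constant or the targets are absorbing ([6, Theorem 4]; our Theorem 4).

We also prove membership in $\mathsf{PSPACE}$ (Theorem 5), which was left open in [6]. The other results do not depend on it.

*Technical contribution.* We treat all objectives at once. The first visit to the $i$-th target earns $\varepsilon^i$ if the target should be reached and $-\varepsilon^i$ if it should be avoided. With discounting, this is a game with one real payoff, solved by a contraction. There are only finitely many MD strategies, so one pair is optimal along an infinite sequence of parameters. That pair is optimal in the limit, because a profitable deviation in the limit would already be profitable shortly before it. The determinacy proof uses only Banach's fixpoint theorem, dominated convergence and the pigeonhole principle.

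**Related work.** We discuss (a) lexicographic SGs, (b) discounting, (c) weights, and (d) lower bounds.

(a) The closest work is [6]. Its journal version [5] adds $\omega$-regular objectives for MDPs and reports the same complexity gap for games. General theorems lift the existence of simple optimal strategies from MDPs to SGs [11, 4]. A proof along those lines would need both the lifting theorem and a separate analysis of lexicographic MDPs.

(b) Lemma 1 is due to Shapley [15], and we include its proof. Selecting one strategy that stays optimal as the discount vanishes is Blackwell's idea [2]. It was applied to turn-based games by Liggett and Lippman [13], and with several discount factors by Gimbert and Zielonka [10]. The passage from discounted to reachability games follows Zwick and Paterson [18]. Explicit discount factors appear in Condon [8] and in Andersson and Miltersen [1].

(c) Expressing priorities by rapidly decreasing weights is a classical device [16]. Bloem et al. [3] reduce non-stochastic lexicographic mean-payoff games to scalar ones. Hahn et al. [12] reduce lexicographic $\omega$-regular objectives in MDPs to scalar rewards. Our contribution is to show that (b) and (c), applied in the right order, give the results of [6].

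(d) The lower bounds in [6] are quoted from [9, 14]. For completeness we prove them, adapting the constructions of Fijalkow and Horn [9].

**Structure of this paper.** Section 2 fixes the definitions. Section 3 contains the limit argument, and Section 4.1 derives determinacy from it. The rest of Section 4 covers the algorithm and complexity. Section 5 concludes.

## 2 Preliminaries

**Notation.** Let $[n]=\{1,\dots,n\}$, where $n\ge1$. For $\mathbf x,\mathbf y\in\mathbb R^n$, write $\mathbf x<_{\mathsf{lex}}\mathbf y$ if the vectors differ and $\mathbf x$ is smaller at the first position where they do. This total order is invariant under translation. Every subset of $[0,1]^n$ has a supremum and an infimum with respect to it.

### 2.1 Basic Definitions

**Games.** An SG $\mathcal G=(S_\square,S_\lozenge,\mathsf{Act},P)$ has a finite state set $S=S_\square\uplus S_\lozenge$. Player Max owns $S_\square$ and player Min owns $S_\lozenge$. In state $s$, the owner picks an action $a$ from the finite nonempty set $\mathsf{Act}(s)$, and the game moves to $s'$ with probability $P(s,a,s')$. A *sink* is a state that no action leaves. A *path* is a sequence $s_0a_0s_1a_1\dots$ of such moves, each with positive probability.

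**Strategies.** A strategy maps a history $\pi=s_0a_0\dots s_{t-1}a_{t-1}$ and a current state $s$ of its player to a distribution on $\mathsf{Act}(s)$. It is *deterministic* if these distributions are Dirac. It has *$m$ memory classes* if the histories can be split into $m$ classes such that the distribution depends only on $s$ and the class of $\pi$. It is *MD* if it is deterministic and one class suffices.

The letters $\sigma$ and $\tau$ range over all strategies of Max and Min, respectively, including randomized ones with infinite memory. We write $\mathbb P^{\sigma,\tau}_s$ and $\mathbb E^{\sigma,\tau}_s$ for the probability and expectation they induce from $s$.

**Reachability and safety.** For $X\subseteq S$, $\mathsf{Reach}(X)$ is the set of infinite paths that visit $X$, and $\mathsf{Safe}(X)$ is its complement.

### 2.2 Lexicographic Objectives and Saddle Points

**Definition 1 (Lex-objective and lex-value [6]).** A *lex-objective* is a tuple $\boldsymbol\Omega=(\Omega_1,\dots,\Omega_n)$ with $\Omega_i\in\{\mathsf{Reach}(S_i),\mathsf{Safe}(S_i)\}$ for *targets* $S_i\subseteq S$. It is *absorbing* if all targets consist of sinks. With $\mathbb P_s^{\sigma,\tau}(\boldsymbol\Omega)=(\mathbb P_s^{\sigma,\tau}(\Omega_i))_{i\in[n]}$, the *lex-value* is
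$$\mathbf v^{\mathsf{lex}}(s)=\sup_\sigma\inf_\tau\mathbb P_s^{\sigma,\tau}(\boldsymbol\Omega),$$
taken in the lexicographic order. A strategy $\sigma$ is *lex-optimal* if $\inf_\tau\mathbb P_s^{\sigma,\tau}(\boldsymbol\Omega)=\mathbf v^{\mathsf{lex}}(s)$ for all $s$. Lex-optimality for Min is defined dually.

The *decision problem* asks whether $\mathbf v^{\mathsf{lex}}(s)\ge_{\mathsf{lex}}\mathbf x$, given $\mathcal G$, $\boldsymbol\Omega$, $s$ and $\mathbf x$. In algorithmic statements, all numbers are rational and written in binary.

**Definition 2 (Saddle point).** A *payoff* is a function $f$ from triples $(\sigma,\tau,s)$ to a totally ordered set. A pair $(\sigma^*,\tau^*)$ is a *saddle point* of $f$ if
$$f(\sigma,\tau^*,s)\le f(\sigma^*,\tau^*,s)\le f(\sigma^*,\tau,s)\qquad\text{for all }\sigma,\tau,s.$$
It is an *MD saddle point* if $\sigma^*$ and $\tau^*$ are MD. The deviations $\sigma$ and $\tau$ remain unrestricted.

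## 3 Lexicographic SGs with Bounded Total Rewards

We first consider games in which Max collects reward vectors of either sign. In this setting, reachability and safety need no separate treatment.

### 3.1 Discounted Games and Their Limits

**Lemma 1 (Shapley [15]).** *For $r\colon S\to\mathbb R$ and $0<\lambda<1$, the payoff $D(\sigma,\tau,s)=\mathbb E_s^{\sigma,\tau}\big[\sum_{t\ge0}\lambda^tr(s_t)\big]$ has an MD saddle point.*

*Proof.* For $v\in\mathbb R^S$, let
$$(Bv)(s)=r(s)+\lambda\operatorname*{opt}_{a\in\mathsf{Act}(s)}\sum_{s'}P(s,a,s')\,v(s'),$$
where opt is the maximum on $S_\square$ and the minimum on $S_\lozenge$. The map $B$ is a $\lambda$-contraction in the maximum norm, so it has a fixpoint $v$. Let $\sigma^*,\tau^*$ be MD strategies that pick an action attaining opt for this $v$.

Under $\sigma^*$ and any $\tau$, we have $v(s_t)\le r(s_t)+\lambda\,\mathbb E[v(s_{t+1})\mid s_0a_0\dots s_t]$. Iterating gives
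$$v(s)\le\mathbb E_s^{\sigma^*,\tau}\Big[\sum_{t<k}\lambda^tr(s_t)+\lambda^kv(s_k)\Big]\ \xrightarrow{\,k\to\infty\,}\ D(\sigma^*,\tau,s).$$
Symmetrically, $D(\sigma,\tau^*,s)\le v(s)$ for every $\sigma$. Hence $D(\sigma^*,\tau^*,s)=v(s)$, and the pair is a saddle point. ∎

**Lemma 2 (Limits).** *Let $f,f_1,f_2,\dots$ be payoffs on an SG such that each $f_k$ has an MD saddle point. Suppose that for all triples $x,y$ with $f(x)<f(y)$, we have $f_k(x)<f_k(y)$ for all sufficiently large $k$. Then $f$ has an MD saddle point.*

*Proof.* There are finitely many MD pairs, so one of them is a saddle point of infinitely many $f_k$. If this pair violated an inequality of Definition 2 for $f$, it would violate the same inequality for all large $k$. This is impossible. ∎

The threshold on $k$ may depend on $x$ and $y$. For this reason, arbitrary deviations require no extra work.

### 3.2 Existence of MD Optimal Strategies

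Call a reward function $\boldsymbol\rho\colon S\to\mathbb R^n$ *bounded in total* if one constant bounds $\sum_t|\rho_i(s_t)|$ for all $i$ and all paths. Its *total reward* is the payoff
$$\mathbf R(\sigma,\tau,s)=\mathbb E_s^{\sigma,\tau}\Big[\sum_{t\ge0}\boldsymbol\rho(s_t)\Big],$$
ordered lexicographically.

**Theorem 1.** *If $\boldsymbol\rho$ is bounded in total, then $\mathbf R$ has an MD saddle point.*

*Proof.* For $\varepsilon,\lambda\in(0,1)$, put $r_\varepsilon=\sum_{i=1}^n\varepsilon^i\rho_i$ and
$$D_{\varepsilon,\lambda}(\sigma,\tau,s)=\mathbb E_s^{\sigma,\tau}\Big[\sum_{t\ge0}\lambda^tr_\varepsilon(s_t)\Big],\qquad W_\varepsilon=\sum_{i=1}^n\varepsilon^iR_i .$$
By Lemma 1, each $D_{\varepsilon,\lambda}$ has an MD saddle point.

*Removing the discount.* Fix $\varepsilon$. By dominated convergence, $D_{\varepsilon,\lambda}(x)\to W_\varepsilon(x)$ as $\lambda\to1$, for every triple $x$. So each strict inequality for $W_\varepsilon$ holds for $D_{\varepsilon,\lambda}$ once $\lambda$ is close to $1$. Lemma 2, applied along a sequence $\lambda_k\to1$, shows that $W_\varepsilon$ has an MD saddle point.

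*Removing the weights.* Suppose $\mathbf R(x)<_{\mathsf{lex}}\mathbf R(y)$. Then $W_\varepsilon(y)-W_\varepsilon(x)$ is a polynomial in $\varepsilon$ whose lowest nonzero coefficient is positive. It is therefore positive for all small $\varepsilon>0$. Lemma 2, applied along a sequence $\varepsilon_k\to0$, shows that $\mathbf R$ has an MD saddle point. ∎

## 4 General Lexicographic SGs

From now on, $\mathcal G$ is an SG and $\boldsymbol\Omega$ is an arbitrary lex-objective.

### 4.1 Reducing to Total Rewards: Determinacy

Let $J(s)=\{i\mid s\in S_i\}$. Put $\eta_i=1$ if $\Omega_i$ is a reachability objective and $\eta_i=-1$ otherwise.

**Definition 3 (Product game).** The game $\widehat{\mathcal G}$ has states $(s,I)$ with $s\in S$ and $I\subseteq[n]$. The owner and the actions of $(s,I)$ are those of $s$. Action $a$ leads to $(s',I\cup J(s))$ with probability $P(s,a,s')$. The reward $\rho_i(s,I)$ is $\eta_i$ if $i\in J(s)\setminus I$, and $0$ otherwise.

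Thus $I$ records the targets visited before the current state. Each $\rho_i$ is nonzero at most once on a path, so $\boldsymbol\rho$ is bounded in total.

Paths of $\mathcal G$ from $s$ correspond bijectively to paths of $\widehat{\mathcal G}$ from $(s,\emptyset)$, and we identify strategies accordingly. Such a path collects $\eta_i$ in coordinate $i$ exactly if it visits $S_i$. Hence
$$\mathbb P_s^{\sigma,\tau}(\boldsymbol\Omega)=\mathbf R(\sigma,\tau,(s,\emptyset))+\mathbf c,\tag{1}$$
where $c_i=0$ for reachability and $c_i=1$ for safety objectives.

**Theorem 2 (Determinacy).** *For every state $s$,*
$$\sup_\sigma\inf_\tau\mathbb P_s^{\sigma,\tau}(\boldsymbol\Omega)=\inf_\tau\sup_\sigma\mathbb P_s^{\sigma,\tau}(\boldsymbol\Omega).$$
*Both players have deterministic lex-optimal strategies that depend only on the current state and the set of visited targets, and that use at most $2^n-1$ memory classes. If $\boldsymbol\Omega$ is absorbing, they have MD lex-optimal strategies.*

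*Proof.* Theorem 1 gives an MD saddle point $(\sigma^*,\tau^*)$ of $\mathbf R$ in $\widehat{\mathcal G}$. By (1), it is a saddle point of $\mathbb P_s^{\sigma,\tau}(\boldsymbol\Omega)$ in $\mathcal G$. Writing $\mathbb P^{\sigma,\tau}$ for this vector, we get
$$\mathbb P^{\sigma^*,\tau^*}=\inf_\tau\mathbb P^{\sigma^*,\tau}\le_{\mathsf{lex}}\sup_\sigma\inf_\tau\mathbb P^{\sigma,\tau}\le_{\mathsf{lex}}\inf_\tau\sup_\sigma\mathbb P^{\sigma,\tau}\le_{\mathsf{lex}}\sup_\sigma\mathbb P^{\sigma,\tau^*}=\mathbb P^{\sigma^*,\tau^*}.$$
All terms are therefore equal, which proves determinacy and lex-optimality.

In $\mathcal G$, the two strategies have one memory class for each $I\subseteq[n]$. Once $I=[n]$, every objective is decided and further choices are irrelevant. The strategies may then act as for $I=\emptyset$, which saves one class. If $\boldsymbol\Omega$ is absorbing, then $I\ne\emptyset$ occurs only in sinks, so they may always act as for $I=\emptyset$. ∎

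**Example 1 (The two parameters).** Let $\boldsymbol\Omega=(\mathsf{Reach}(S_1),\mathsf{Safe}(S_2))$. Consider a Max-state with two actions: *wait* is a self-loop, and *fast* leads to a sink in $S_1\cap S_2$. Both actions preserve the lex-value $(1,0)$, but waiting forever yields only $(0,1)$. This is the stalling problem of [6]. Under $D_{\varepsilon,\lambda}$ it disappears: *fast* earns $\lambda(\varepsilon-\varepsilon^2)>0$, and each wait multiplies this by $\lambda$.

Now add an action *slow* that reaches a sink in $S_1\setminus S_2$ in two steps. It is lex-optimal and earns $\lambda^2\varepsilon$, so it beats *fast* exactly when $\lambda>1-\varepsilon$. This is why the discount must be removed before the weights. △

### 4.2 Algorithm for General SGs

We now choose $\varepsilon$ and $\lambda$ explicitly. Restrict $\widehat{\mathcal G}$ to the $N$ states reachable from $S\times\{\emptyset\}$. Always $N\le2^n|S|$. If $\boldsymbol\Omega$ is absorbing, only states $(s,\emptyset)$ and $(s,J(s))$ occur, so $N\le2|S|$. Let $d$ be the product of the denominators of the transition probabilities of $\mathcal G$, and set
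$$K=(2d)^N,\qquad\varepsilon=\frac1{4K^2},\qquad\lambda=1-\frac{\varepsilon^{n+1}}{NK}.\tag{2}$$

**Lemma 3.** *With these parameters, every MD saddle point of $D_{\varepsilon,\lambda}$ in $\widehat{\mathcal G}$ is a saddle point of $\mathbf R$.*

*Proof.* Fix an MD pair and $i\in[n]$. In the induced Markov chain, let $T$ be the first time at which $\rho_i\neq0$. The expected $i$-th reward is $\eta_i\mathbb P(T<\infty)$ without discounting and $\eta_i\mathbb E[\lambda^T]$ with discounting, where $\lambda^\infty=0$.

Let $U$ be the set of states with $\rho_i=0$ from which a state with $\rho_i\ne0$ is reachable. Let $Q$ be the transition matrix restricted to $U$. The chain can leave $U$ from each of its states, so $\sum_tQ^t=(\mathrm{Id}-Q)^{-1}$. The integer matrix $A=d(\mathrm{Id}-Q)$ has absolute row sums at most $2d$, so its $k\times k$ minors have absolute value at most $(2d)^k$. Cramer's rule gives two bounds.

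- Each $\mathbb P(T<\infty)$ is a fraction with denominator at most $K$. On $U$ these probabilities form a vector $A^{-1}b$ with $b$ integral, and elsewhere they are $0$ or $1$.
- The expected number of steps spent in $U$ is at most $NK$. For a start in $U$ it is an entry of $dA^{-1}\mathbf 1$, and otherwise it is $0$.

If $T<\infty$, the chain is in $U$ at all times before $T$. Since $1-\lambda^T\le(1-\lambda)T$, the second bound gives
$$0\le\mathbb P(T<\infty)-\mathbb E[\lambda^T]\le(1-\lambda)NK=\varepsilon^{n+1}.$$
As $\sum_i\varepsilon^i<1$, it follows that $|D_{\varepsilon,\lambda}-W_\varepsilon|<\varepsilon^{n+1}$ on triples with MD strategies.

Let $x,y$ be such triples with $\mathbf R(x)<_{\mathsf{lex}}\mathbf R(y)$, and let $i$ be the first position where the vectors differ. By the first bound, the difference there is at least $K^{-2}=4\varepsilon$. Later positions differ by at most $1$. Thus
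$$W_\varepsilon(y)-W_\varepsilon(x)\ge\varepsilon^i\Big(4\varepsilon-\frac{\varepsilon}{1-\varepsilon}\Big)\ge2\varepsilon^{n+1},$$
and so $D_{\varepsilon,\lambda}(x)<D_{\varepsilon,\lambda}(y)$.

Finally, let $(\sigma^*,\tau^*)$ be an MD saddle point of $D_{\varepsilon,\lambda}$. Suppose Min could decrease $\mathbf R$ at some state by deviating. Theorem 1, applied to the game in which Max has only the actions of $\sigma^*$, shows that Min could do so with an MD strategy. That strategy would also decrease $D_{\varepsilon,\lambda}$, a contradiction. The case of Max is symmetric. ∎

To express $D_{\varepsilon,\lambda}$ by a reachability objective, build a game $\mathcal H$ from $\widehat{\mathcal G}$ as follows. Add sinks $\top$ and $\bot$, and multiply all old transition probabilities by $\lambda$. Let every action at an old state $z$ lead to $\top$ with probability $(1-\lambda)\frac{1+r_\varepsilon(z)}2$ and to $\bot$ with probability $(1-\lambda)\frac{1-r_\varepsilon(z)}2$. These are valid probabilities because $|r_\varepsilon|\le1$. Summing over the time at which a new sink is entered gives
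$$\mathbb P_z^{\sigma,\tau}(\mathsf{Reach}(\{\top\}))=\tfrac12+\tfrac{1-\lambda}2\,D_{\varepsilon,\lambda}(\sigma,\tau,z).\tag{3}$$

**Algorithm 1 (Solve a lex-objective).**

1. Construct $\mathcal H$ with the parameters (2).
2. Call a single-objective solver for MD strategies $\sigma^*,\tau^*$ that are optimal for $\mathsf{Reach}(\{\top\})$ from all states of $\mathcal H$.
3. Compute $\mathbb P_s^{\sigma^*,\tau^*}(\boldsymbol\Omega)$ for all $s$ by solving the linear equations of the Markov chain induced on $\widehat{\mathcal G}$.
4. Return these vectors and the strategies, with their memory reduced as in Theorem 2.

**Theorem 3.** *Algorithm 1 computes the lex-values and lex-optimal strategies as in Theorem 2. Apart from one call to the solver, it runs in time polynomial in $N$ and the input size.*

*Proof.* By (3), the pair from Step 2 is an MD saddle point of $D_{\varepsilon,\lambda}$. By Lemma 3 it is a saddle point of $\mathbf R$, so the proof of Theorem 2 applies to it. The numbers in (2) have $O(nN\log 2d)$ bits, which gives the time bound. ∎

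### 4.3 Theoretical Implications: Complexity

**Theorem 4 (Complexity).**

1. *Deterministic strategies with $2^n-1$ memory classes suffice for lex-optimality. For every $n$ there is a game in which fewer classes do not suffice.*
2. *The decision problem is $\mathsf{PSPACE}$-hard and belongs to $\mathsf{NEXPTIME}\cap\mathsf{coNEXPTIME}$. For constant $n$, and for absorbing objectives, it belongs to $\mathsf{NP}\cap\mathsf{coNP}$.*

*Proof.* **1.** Sufficiency is part of Theorem 2. For necessity, let all objectives be reachability objectives and consider the following game. In a state $p$, Max announces a set $Y\subsetneq[n]$. Min then chooses $i\in[n]$.

- If $i\notin Y$, the play visits a state that lies only in $S_i$ and returns to $p$.
- If $i\in Y$, the play ends in a sink that lies in every target except $S_i$.

No other state lies in a target. By always announcing the set of visited targets, Max surely visits all of them. So every lex-optimal $\sigma$ does this almost surely from $p$, against every $\tau$.

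Fix $X\subsetneq[n]$. Consider the finite paths from $p$ to $p$, including the trivial one, that are consistent with $\sigma$ and visit only targets with index in $X$. After such a path, $\sigma$ announces only subsets of $X$. Otherwise Min could choose $i\in Y\setminus X$, and $S_i$ would be missed with positive probability.

After at least one such path, $\sigma$ announces $X$ itself with positive probability. Otherwise Min could choose $i\in X\setminus Y$ forever, and the targets outside $X$ would be missed. After this path, $X$ is the largest set in the support of $\sigma$. Hence $\sigma$ uses $2^n-1$ different distributions at $p$ and needs that many classes.

**2.** For the upper bounds, guess an MD pair in $\widehat{\mathcal G}$. Compute its vector $v$ of payoffs under $D_{\varepsilon,\lambda}$ by solving a linear system, and check that $Bv=v$. By the proof of Lemma 1, some pair passes this check, and every pair that passes is a saddle point of $D_{\varepsilon,\lambda}$. By Lemma 3, Step 3 of Algorithm 1 then yields the exact lex-value. The guess therefore certifies both positive and negative answers, in time polynomial in $N$ and the input size. The number $N$ is at most exponential, and it is polynomial in the two special cases.

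For hardness, take a quantified Boolean formula in prenex form with clauses $C_1,\dots,C_n$. The players set the variables in order by moving to states labelled with literals, after which the play enters a sink. Max sets the existential variables and Min the universal ones. Let $S_i$ consist of the literals of $C_i$, and let $\Omega_i=\mathsf{Reach}(S_i)$.

If the formula is true, Max can surely visit all targets, so the lex-value is $(1,\dots,1)$. If it is false, Min can make every path miss some target. No strategy of Max then guarantees $(1,\dots,1)$. The lex-value is attained by Theorem 2, so it is smaller. ∎

### 4.4 Closing the Complexity Gap

The obstacle to a $\mathsf{PSPACE}$ bound noted in [6] is that lex-values might have exponentially many bits. We avoid storing them. We use two standard facts (see, e.g., [17]). First, integers can be added, subtracted, multiplied and compared in space logarithmic in their length. Second, space-bounded computations can be composed by recomputing intermediate bits on demand, and their space bounds add up.

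**Theorem 5.** *The decision problem is $\mathsf{PSPACE}$-complete.*

*Proof.* Hardness is part of Theorem 4. For membership, let $(\sigma^*,\tau^*)$ be an MD saddle point of $\mathbf R$ in the full game of Definition 3. Put $\mathbf V(z)=\mathbf R(\sigma^*,\tau^*,z)$, the greatest total reward that Max can guarantee from $z$.

Call $u\in S$ an *exit* of $I$ if $J(u)\not\subseteq I$. For MD strategies $\alpha,\beta$ of Max and Min in $\mathcal G$, let $q^{\alpha,\beta}_{s,I}(u)$ be the probability that $u$ is the first exit of $I$ visited from $s$. We claim that
$$\mathbf V(s,I)=\max_\alpha\min_\beta\sum_{u\text{ exit of }I}q^{\alpha,\beta}_{s,I}(u)\,\big(\boldsymbol\rho(u,I)+\mathbf V(u,I\cup J(u))\big).\tag{4}$$

The games starting in $(u,I)$ and $(u,I\cup J(u))$ differ only in their first reward, which is zero in the latter. So the bracket in (4) equals $\mathbf V(u,I)$. Now change $(\sigma^*,\tau^*)$ to follow $(\alpha,\beta)$ at the states $(s',I)$ where $s'$ is not an exit. From $(s,I)$, nothing is earned before the first exit, and no changed state is visited afterwards. The sum in (4) is thus the total reward of the changed pair. The unchanged pair arises from one choice of $(\alpha,\beta)$ and satisfies the saddle inequalities. This proves (4).

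Equation (4) refers only to proper supersets of $I$, and its sum is empty for $I=[n]$. The recursion therefore has depth at most $n$. The coefficients $q$ are computable in polynomial time, so their length is bounded by a polynomial $\ell$. Represent all numbers as unreduced fractions. If the recursive results have at most $b$ bits, each coordinate of the sum has $O(|S|(b+\ell))$ bits. All lengths are hence at most exponential, and a bit position fits in polynomial space.

To compute a requested bit of $\mathbf V(s,I)$, enumerate $\alpha$ and $\beta$, breaking ties in a fixed order. Store only the current strategies and the best ones found so far. Evaluating or comparing the sums takes polynomially many arithmetic operations, whose operand bits are recomputed on demand. Each recursion level thus needs polynomial space, and so does the whole recursion. Finally, compare $\mathbf V(s,\emptyset)+\mathbf c$ with $\mathbf x$ in the same way. By (1), this decides the problem. ∎

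## 5 Conclusion and Future Work

Determinacy and finite-memory optimality for lexicographic reachability-safety games follow from Shapley's lemma and two uses of the pigeonhole principle. Making the parameters explicit gives an algorithm and the upper bounds of [6]. A recursion on the visited targets places the decision problem in $\mathsf{PSPACE}$.

We have not implemented Algorithm 1. It builds the product game and uses probabilities with many bits, so we expect the sequential algorithm of [6] to remain preferable in practice. One direction for future work is to choose $\varepsilon$ and $\lambda$ adaptively. Another is to find further lexicographic objectives to which Lemma 2 applies.

## References

1. Andersson, D., Miltersen, P.B.: The complexity of solving stochastic games on graphs. In: ISAAC (2009)
2. Blackwell, D.: Discrete dynamic programming. Ann. Math. Statist. 33(2), 719–726 (1962)
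3. Bloem, R., Chatterjee, K., Henzinger, T.A., Jobstmann, B.: Better quality in synthesis through quantitative objectives. In: CAV (2009). arXiv:0904.2638
4. Bouyer, P., Oualhadj, Y., Randour, M., Vandenhove, P.: Arena-independent finite-memory determinacy in stochastic games. Log. Methods Comput. Sci. 19(4) (2023)
5. Chatterjee, K., Katoen, J.-P., Mohr, S., Weininger, M., Winkler, T.: Stochastic games with lexicographic objectives. Formal Methods Syst. Des. (2023). doi:10.1007/s10703-023-00411-4
6. Chatterjee, K., Katoen, J.-P., Weininger, M., Winkler, T.: Stochastic games with lexicographic reachability-safety objectives. In: CAV, pp. 398–420 (2020). arXiv:2005.04018
7. Chen, T., Forejt, V., Kwiatkowska, M., Simaitis, A., Wiltsche, C.: On stochastic games with multiple objectives. In: MFCS (2013)
8. Condon, A.: The complexity of stochastic games. Inf. Comput. 96(2), 203–224 (1992)
9. Fijalkow, N., Horn, F.: The surprizing complexity of generalized reachability games. arXiv:1010.2420 (2010)
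10. Gimbert, H., Zielonka, W.: Blackwell-optimal strategies in priority mean-payoff games. arXiv:1006.1402 (2010)
11. Gimbert, H., Zielonka, W.: Optimal deterministic stationary strategies in perfect-information stochastic games with global preferences. arXiv:1611.08487 (2016)
12. Hahn, E.M., Perez, M., Schewe, S., Somenzi, F., Trivedi, A., Wojtczak, D.: Model-free reinforcement learning for lexicographic omega-regular objectives. In: FM, LNCS 13047, pp. 142–159 (2021)
13. Liggett, T.M., Lippman, S.A.: Stochastic games with perfect information and time average payoff. SIAM Review 11(4), 604–607 (1969)
14. Randour, M., Raskin, J.-F., Sankur, O.: Percentile queries in multi-dimensional Markov decision processes. Formal Methods Syst. Des. 50, 207–248 (2017)
15. Shapley, L.S.: Stochastic games. Proc. Natl. Acad. Sci. 39(10), 1095–1100 (1953)
16. Sherali, H.D.: Equivalent weights for lexicographic multi-objective programs: characterizations and computations. Eur. J. Oper. Res. 11(4), 367–379 (1982)
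17. Vollmer, H.: Introduction to Circuit Complexity: A Uniform Approach. Springer (1999)
18. Zwick, U., Paterson, M.: The complexity of mean payoff games on graphs. Theor. Comput. Sci. 158, 343–359 (1996)
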